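\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\oc}{\mathcal{O}}

\begin{document}

\title{The Poincar\'e metric and positivity of direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
\textit{We give a short proof of the theorems of Mourougane and Takayama
on the Griffiths positivity of direct images of adjoint line bundles. It
consists in solving one $\db$-equation over a disc, with the Poincar\'e
weight, and integrating by parts. A monotone limit then settles the
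semi-ample case, including local freeness, and the metrics obtained are
always smooth. We use no variation of Hodge structure, no $L^2$ extension
theorem and no formula for the curvature of the direct image.}

\section{Introduction}

The purpose of this note is to give a simple proof of the following two
results.

\begin{thm}\label{semi-ample}
If $\phi:Y\lra X$ is a projective submersion of complex manifolds and $L$
is a semi-ample line bundle on $Y$, then $\phi_\star(K_{Y/X}\otimes L)$ is
locally free and carries a smooth Griffiths semi-positive metric.
\end{thm}

\begin{thm}\label{ample}
If $\phi:Y\lra X$ is a submersion of complex projective manifolds and $L$
is an ample line bundle on $Y$, then $\phi_\star(K_{Y/X}\otimes L)$ is
locally free and carries a smooth Griffiths positive metric.
\end{thm}

These are the main theorems of Mourougane and Takayama~\cite{mt}, where the
metric of Theorem~\ref{semi-ample} is only claimed to be continuous. In the
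form above they are contained in a theorem of Berndtsson~\cite{be}. His
theorem also gives Nakano positivity and allows K\"ahler fibrations, two
refinements that we do not treat.

For a vector bundle $V$ of rank $p$ on $X$, take for $Y$ the bundle
$\pb(V)$ of one-dimensional quotients, and $L=\oc_V(k+p)$. The direct image
is $S^kV\otimes\det V$, so one recovers the application made in~\cite{mt}.

\begin{cor}
Let $k\geq1$. The bundle $S^kV\otimes\det V$ has a smooth Griffiths
semi-positive metric when $V$ is semi-ample, and a smooth Griffiths positive
metric when $X$ is projective and $V$ is ample.
\end{cor}

Several proofs of the theorems are known. The one in~\cite{mt} goes through
cyclic covers, Griffiths' curvature formula for Hodge bundles, the
singularities of Hodge metrics and a regularization. Berndtsson~\cite{be}
computes the curvature of the $L^2$ metric, using Hodge theory on the fibers
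to choose suitable representatives of sections. Guan--Zhou~\cite{gz} and
Hacon--Popa--Schnell~\cite{hps} derive positivity from the
Ohsawa--Takegoshi extension theorem with optimal constant, and
Deng--Wang--Zhang--Zhou~\cite{dwzz} from the ordinary extension theorem on
all the fiber powers of $\phi$. These derivations are brief, but the
extension theorem has to be proved first. Its recent short proof~\cite{wl}
starts from H\"ormander's estimate, which we apply directly.

The proof closest to ours is due to Deng--Ning--Wang--Zhou~\cite{dnwz}. They
take local freeness from the extension theorem, and observe that
H\"ormander's estimate descends from $Y$ to the direct image by Fubini's
theorem. They then prove a converse to H\"ormander's theorem, by means of
the Bochner--Kodaira--Nakano identity on the base, cut-off functions and a
family of weights concentrating at a point. The recent converse theorems of
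Matsumura~\cite{ma} and Zhang~\cite{zh} conclude in the same way.

We keep the descent by Fubini's theorem and do without the converse theorem.
Over the unit disc $D$, the single weight $(1-|t|^2)^2$ gives
\begin{equation}\label{mean}
\int_D\|\xi\|^2\ \leq\ 2\int_D|t|^2\,\|\xi\|^2
\end{equation}
for every holomorphic section $\xi$ of the dual of the direct image. On
small discs, this mean value inequality already says that $\|\xi\|^2$ is
subharmonic. That is the whole proof of the main lemma.

\begin{lem}\label{mainlemma}
Let $\phi:Y\lra X$ be a proper submersion of complex manifolds, and let $L$
be a line bundle on $Y$ with a smooth metric $h$ of positive curvature. Then
$\phi_\star(K_{Y/X}\otimes L)$ is a vector bundle with fibers
$H^0(Y_x,K_{Y_x}\otimes L)$, and its $L^2$ metric is smooth and Griffiths
semi-positive.
\end{lem}

Theorem~\ref{ample} follows at once. For Theorem~\ref{semi-ample} we twist
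$L$ by $\oc(1)$ and let a Fubini--Study metric degenerate along a
hyperplane. This gives local freeness and semi-positivity together. Monotone
limits of weights are a familiar device in this subject~\cite{bp}, and the
idea that positivity forces sections to extend is that of
Berndtsson--Lempert~\cite{bl}. Beyond basic complex geometry, we rely only
on Kodaira's vanishing theorem and on the two textbook results quoted below
as Theorems~\ref{grauert} and~\ref{hormander}.

\section{The tools}

\subsection{Ampleness and curvature}\label{positivity}

We use the conventions of~\cite{de}. A map $\phi:Y\lra X$ is
\emph{projective} if, over small open sets $U\subset X$, it is the
projection to $U$ of a closed submanifold of $U\times\pb^N$.

A line bundle $L$ is \emph{semi-ample} if some power $L^k$, $k\geq 1$, is
generated by global sections $\sigma_j$. Setting
$|\ell|^2_h=(\sum_j|\sigma_j/\ell^k|^2)^{-1/k}$ for a local frame $\ell$
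then defines a smooth metric with semi-positive curvature. (On a non-compact
manifold, take countably many $\sigma_j$ and scale them so that
$\sum_j|\sigma_j|$ converges locally uniformly. Smoothness follows from
Cauchy's estimates.) If $L$ is ample, the $\sigma_j$ may be chosen to define
an embedding, and the curvature is then positive.

A vector bundle $E$ with a smooth hermitian metric is \emph{Griffiths
semi-positive} (resp.\ \emph{positive}) if the hermitian endomorphism
$\Theta(E)(\tau,\overline\tau)$ is semi-positive (resp.\ positive) for every
non-zero tangent vector $\tau$ of type $(1,0)$. A local holomorphic section
$\xi$ of $E^\star$ satisfies
$$
\partial\db\|\xi\|^2(\tau,\overline\tau)
=\|\nabla_\tau\xi\|^2
-\langle\Theta(E^\star)(\tau,\overline\tau)\xi,\xi\rangle .
$$
At a given point one can prescribe the value of $\xi$ and require
$\nabla\xi=0$. As $\Theta(E^\star)=-{}^t\Theta(E)$, this gives the usual
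criterion: \emph{$E$ is Griffiths semi-positive if and only if $\|\xi\|^2$
is plurisubharmonic for every local holomorphic section $\xi$ of $E^\star$.}

Griffiths semi-positivity passes from $E$ to $\Lambda^mE$, because the
eigenvalues of $\Theta(\Lambda^mE)(\tau,\overline\tau)$ are sums of
eigenvalues of $\Theta(E)(\tau,\overline\tau)$.

\subsection{The $L^2$ metric}

Let $\phi:Y\lra X$ be a proper submersion of relative dimension $r$, and $L$
a line bundle on $Y$. From now on we write
$$
E=\phi_\star(K_{Y/X}\otimes L),\qquad E_x=H^0(Y_x,K_{Y_x}\otimes L).
$$

\begin{thm}[Grauert; see {\cite[\S 10.5]{gr}, \cite[Chapter III]{bs}}]
\label{grauert}
The sets $\{x:\dim E_x\geq m\}$ are closed analytic subsets of $X$, and
$\chi(Y_x,K_{Y_x}\otimes L)$ is locally constant. If $\dim E_x$ is locally
constant, then $E$ is locally free and restriction to $Y_x$ identifies its
fiber at $x$ with $E_x$.
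\end{thm}

Let $h$ be a smooth metric on $L$. An element $u$ of $E_x$, written locally
as $a\,dy_1\wedge\dots\wedge dy_r\otimes\ell$, has the $L^2$ norm
$$
\|u\|^2=\int_{Y_x}|u|_h^2,\qquad\text{where}\quad
|u|^2_h=|a|^2\,|\ell|_h^2\prod_j\ii\,dy_j\wedge d\overline y_j .
$$
Since $\phi$ is differentiably locally trivial, fiber integrals of smooth
forms are smooth. So this defines a smooth metric on $E$ as soon as
$\dim E_x$ is locally constant.

\subsection{The mean value inequality}

We need only the most basic case of the $L^2$ estimate.

\begin{thm}[H\"ormander~\cite{ho}, Andreotti--Vesentini~\cite{av}]
\label{hormander}
Let $M$ be a complex manifold of dimension $d$, and $L$ a line bundle on $M$
with a smooth metric whose curvature form $\omega=\ii\Theta(L)$ is a
complete K\"ahler metric. For every smooth, square integrable, $\db$-closed
$L$-valued $(d,1)$-form $\alpha$, there is a smooth $L$-valued $(d,0)$-form
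$\beta$ such that
$$
\db\beta=\alpha,\qquad
\int_M|\beta|^2\,dV_\omega\leq\int_M|\alpha|^2\,dV_\omega .
$$
\end{thm}

This is \cite[Chapter VIII, Theorem 4.5]{de}, the operator
$[\ii\Theta(L),\Lambda_\omega]$ being the identity on $(d,1)$-forms. The
solution is smooth by ellipticity of $\db$ in bidegree $(d,0)$. Norms are
normalized by $|dz_j|=1$ at a point where
$\omega=\ii\sum dz_j\wedge d\overline z_j$.

\begin{proof}[Proof of Lemma~\ref{mainlemma}]
By Kodaira's theorem, $H^q(Y_x,K_{Y_x}\otimes L)=0$ for $q>0$. Hence
$\dim E_x=\chi(Y_x,K_{Y_x}\otimes L)$, and Theorem~\ref{grauert} shows that
$E$ is a vector bundle with fibers $E_x$. Its $L^2$ metric is smooth.

Let $\xi$ be a holomorphic section of $E^\star$ on a coordinate chart where
$E$ is trivial. We have to show that $F=\|\xi\|^2$ is plurisubharmonic. Take
an affine disc with closure in the chart, and identify it with
$D=\{|t|<1\}$. Put $w=1-|t|^2$. Integrals over $D$ are taken with respect to
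$\ii\,dt\wedge d\overline t$. Let $u$ be the smooth section of $E$ defined
by $\xi=\langle\,\cdot\,,u\rangle$, so that $\xi(u)=\|u\|^2=F$.

\smallskip
\emph{Step 1. There is a smooth section $v$ of $E$ over $D$ such that}
\begin{equation}\label{solution}
\frac{\partial v}{\partial\overline t}=\frac{u}{w^2},\qquad
\int_Dw^2\|v\|^2\leq\frac12\int_DF .
\end{equation}
On the manifold $M=\phi^{-1}(D)$, give $L$ the metric $w^2h$. Its curvature
form is
$$
\omega=\ii\Theta(L,h)+\frac{2}{w^2}\,\ii\,dt\wedge d\overline t .
$$
This K\"ahler metric is complete, because $\phi$ is proper and the last term
is the pull-back of the Poincar\'e metric. Moreover
$|d\overline t|^2_\omega\leq w^2/2$.

A smooth section $f$ of $E$ over $D$ defines a smooth $L$-valued
$(r+1,0)$-form $dt\wedge f$ on $M$. We have
$$
\db(dt\wedge f)
=d\overline t\wedge dt\wedge\frac{\partial f}{\partial\overline t},
\qquad
\int_M|dt\wedge f|^2\,dV_\omega=\int_Dw^2\|f\|^2 ,
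$$
the first by expanding $f$ in a holomorphic frame of $E$, the second by
Fubini's theorem. The form $\alpha=d\overline t\wedge dt\wedge u/w^2$ is
therefore $\db$-closed, and
$$
\int_M|\alpha|^2\,dV_\omega
\leq\int_D\frac{w^2}{2}\cdot w^2\cdot\frac{\|u\|^2}{w^4}=\frac12\int_DF .
$$
Let $\beta$ be given by Theorem~\ref{hormander}. As $\db\beta$ is a multiple
of $d\overline t$, the form $\beta$ is holomorphic along the fibers. Thus
$\beta=dt\wedge v$ with $v(t)\in E_t$ for every $t$. The section $v$ is
smooth, since its scalar products with a holomorphic frame of $E$ are fiber
integrals of smooth forms. The two identities above, with $f=v$, now
give~\eqref{solution}.

\smallskip
\emph{Step 2. Integration by parts.}
Since $\xi$ is holomorphic, the function $\xi(v)$ satisfies
$\partial\xi(v)/\partial\overline t=F/w^2$. For $0<a<1$, multiply this
equation by $(a-|t|^2)^2$ and integrate by parts on the disc $|t|^2<a$:
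$$
\int_{|t|^2<a}\frac{(a-|t|^2)^2}{w^2}\,F
=\int_{|t|^2<a}2t\,(a-|t|^2)\,\xi(v)
\leq\int_D|t|^2F+\int_Dw^2\|v\|^2 .
$$
Here we used $0\leq a-|t|^2\leq w$ and
$2|t|\,w\,|\xi(v)|\leq|t|^2\|\xi\|^2+w^2\|v\|^2$. When $a\to1$, the left
hand side increases to $\int_DF$. Together with~\eqref{solution} this gives
$\int_DF\leq2\int_D|t|^2F$, which is~\eqref{mean}.

The function $w^2$ and its gradient vanish on the unit circle, so Green's
formula yields
$$
\int_Dw^2\,\frac{\partial^2F}{\partial t\,\partial\overline t}
=\int_D\frac{\partial^2(w^2)}{\partial t\,\partial\overline t}\,F
=\int_D(4|t|^2-2)\,F\ \geq\ 0 .
$$
If the Levi form of $F$ were negative at some point in some direction, this
would fail on a small disc through that point in that direction. Hence $F$
is plurisubharmonic.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{semi-ample}]
Fix a smooth metric $h$ on $L$ with semi-positive curvature. We show that
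$\dim E_x$ is locally constant and that the $L^2$ metric of $h$ is Griffiths
semi-positive. Both assertions are local, so we may assume that $X$ is a
small ball with center $x_0$, and that $Y\subset X\times\pb^N$.

Choose homogeneous coordinates $s_0,\dots,s_N$ such that $s_0$ does not
vanish identically on any component of $Y_{x_0}$. After shrinking $X$ the
same holds on every fiber, because $\phi$ is differentiably locally trivial.
For $\eps>0$, the smooth metric
$$
h_\eps=\frac{h\,e^{-\eps|x|^2}}{|s_0|^2+\eps\,(|s_1|^2+\dots+|s_N|^2)}
$$
on $L\otimes\oc(1)$ has positive curvature: we have added to
$\ii\Theta(L,h)$ the restriction of a K\"ahler form of $X\times\pb^N$. By
Lemma~\ref{mainlemma}, it induces a Griffiths semi-positive metric
$\|\cdot\|_\eps$ on the vector bundle
$$
G=\phi_\star(K_{Y/X}\otimes L\otimes\oc(1)),
$$
which we may assume to be trivial. Multiplication by $s_0$ embeds each $E_x$
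in $G_x$. Let $\xi\mapsto\xi'$ denote the dual surjection
$G_x^\star\lra E_x^\star$.

Let $\eps$ decrease to $0$. For $g\in G_x$, the number $\|g\|^2_\eps$
increases to $\int_{Y_x}|g/s_0|_h^2$ by monotone convergence. This integral
is finite exactly when $g\in s_0E_x$, because square integrable holomorphic
functions extend across hypersurfaces. So the closed unit balls of the norms
$\|\cdot\|_\eps$ on $G_x$ are nested compact sets with intersection
$\{s_0u: u\in E_x,\ \|u\|\leq1\}$. Taking the maximum of $|\xi|$ on these
sets, we find
\begin{equation}\label{limit}
\|\xi\|_\eps\searrow\|\xi'\|\qquad
\text{for all }x\in X\text{ and }\xi\in G_x^\star .
\end{equation}

Let $m=\dim E_{x_0}$. We claim that $\dim E_x\geq m$ for all $x$, and may
assume $m\geq1$. Choose holomorphic sections $\xi_1,\dots,\xi_m$ of
$G^\star$ such that the $\xi'_j(x_0)$ form a basis of $E^\star_{x_0}$. The
functions
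$$
\|\xi_1\wedge\dots\wedge\xi_m\|^2_\eps
=\det\big(\langle\xi_i,\xi_j\rangle_\eps\big)
$$
are plurisubharmonic by \S\ref{positivity}. By~\eqref{limit} they decrease
to $\delta=\det(\langle\xi'_i,\xi'_j\rangle)$, which is therefore
plurisubharmonic too. As $\delta(x_0)>0$, the sub-mean value property shows
that $\delta>0$ on a set of positive measure. This set is contained in the
analytic set $\{\dim E_x\geq m\}$, which must then be all of $X$. This
proves the claim.

The closed set $\{\dim E_x\geq m+1\}$ does not contain $x_0$, so
$\dim E_x=m$ near $x_0$. There, by Theorem~\ref{grauert}, $E$ is a vector
bundle with fibers $E_x$ and smooth $L^2$ metric, and $\xi\mapsto\xi'$ is a
surjective holomorphic map of vector bundles. Every holomorphic section of
$E^\star$ is thus locally of the form $\xi'$ with $\xi$ holomorphic.
By~\eqref{limit}, $\|\xi'\|^2$ is a decreasing limit of plurisubharmonic
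functions, hence plurisubharmonic. So $E$ is Griffiths semi-positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ample}]
Fix a smooth metric $h$ on $L$ with positive curvature. By
Lemma~\ref{mainlemma}, $E$ is a vector bundle with a smooth $L^2$ metric
$\|\cdot\|^2$. Let $U$ be a ball, relatively compact in a chart of $X$. By
compactness, $he^{c|x|^2}$ still has positive curvature on $\phi^{-1}(U)$
for some $c>0$. Its $L^2$ metric is $e^{c|x|^2}\|\cdot\|^2$, which is
Griffiths semi-positive by the lemma. This means that on $U$
$$
\Theta(E)(\tau,\overline\tau)\geq c\,|\tau|^2\,\mathrm{Id}_E
$$
for every $\tau$, so $\|\cdot\|^2$ is Griffiths positive.
\end{proof}

\begin{rem}
Pairing a solution of the $\db$-equation with a section of $E^\star$ is also
the first step in~\cite{ma}, which follows Liu~\cite{liu}, and
in~\cite{zh}. In one variable it leads there to the inequality
$$
\int\psi_{t\overline t}\,\|\sigma\|^2e^{\psi}
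\leq\int\|\sigma_{\overline t}\|^2e^{\psi}
$$
for strictly subharmonic weights $\psi$ and compactly supported sections
$\sigma$ of $E^\star$. Our contribution at this point is the choice
$\sigma=e^{-\psi}\xi$, with $\xi$ holomorphic and $e^{-\psi}$ vanishing on
the boundary. The difference of the two sides is then
$\int(e^{-\psi})_{t\overline t}\,\|\xi\|^2$, so the weight serves as its own
test function and no Bochner identity on the base is needed. Steps~1 and~2
carry this out for $e^{-\psi}=(1-|t|^2)^2$.
\end{rem}

\end{document}
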